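\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sm}{\mathbf{Psm}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\tate}{\mathcal{T}}
\newcommand{\SHA}{\mathrm{SHA}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
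\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smith theory and coadjoint stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011 Treumann proved that if $g$ has prime order $p$ in a simply connected simple group $G$, and its centralizer is semisimple, then the Langlands dual of that centralizer embeds in $G^\vee$ in characteristic $p$, compatibly with $\bZ/p$-localization on the affine Grassmannian. His proof goes through the Dynkin types one at a time. We give a short uniform proof: $g$ determines a linear form on the Lie algebra of $G^\vee$, and the required subgroup is the connected stabilizer of this form. The argument applies to every connected reductive group. Independently, we derive Treumann's Smith theory for sheaves from a single lemma on induced complexes.
\end{abstract}

\maketitle

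\tableofcontents

\section{Introduction}

The easiest way to construct a subgroup of full rank in a reductive group is to take a centralizer. For compact groups no other method is needed:

\begin{theorem}[Borel--de Siebenthal 1949, \cite{BdS}]
A closed connected subgroup of full rank in a compact connected Lie group is the identity component of the centralizer of its own center.
\end{theorem}

Algebraic groups in characteristics $2$ and $3$ have further subgroups of full rank, whose roots need not be closed under addition. An example in characteristic $2$ is $\SO(2m+1)\times\SO(2n+1)\subset\SO(2m+2n+1)$. Treumann discovered that such subgroups are Langlands dual to ordinary centralizers, and that they are detected by Smith theory.

\begin{theorem}[Treumann 2011, {\cite[\S 1.1 and Theorem 3.3]{T}}]
\label{thm:treumann}
Let $G$ be a simply connected simple group, compact or complex, and let $g\in G$ be an element of prime order $p$ with semisimple centralizer $H$. In characteristic $p$ the dual group $H^\vee$ embeds in $G^\vee$. The Satake isomorphism modulo $p$ carries restriction of representations from $G^\vee$ to $H^\vee$ to the Smith homomorphism, which restricts spherical functions to the fixed points of $g$.
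\end{theorem}

The purpose of this paper is to give a simple proof, by showing that $H^\vee$ is a stabilizer after all, for the \emph{coadjoint} action. Take $G$ complex and choose a maximal torus $T$ containing $g$. Then $g=\lambda(\zeta)$, where $\zeta=e^{2\pi i/p}$ and $\lambda$ is a cocharacter of $T$, unique modulo $p$. We may equally regard $\lambda$ as a character of the dual torus $T^\vee$. In characteristic $p$ its differential $d\lambda$ depends only on $g$. Extending $d\lambda$ by zero on the root spaces gives a linear form $\xi_g$ on $\Lie(G^\vee)$.

\begin{theorem}
\label{thm:intro}
Let $G$ be any connected complex reductive group, and let $g\in G$ have order $p$. In characteristic $p$, the connected stabilizer of $\xi_g$ in $G^\vee$ is the Langlands dual of the connected centralizer of $g$ in $G$.
\end{theorem}

Here is the reason. The root subgroup of $G$ attached to $\alpha$ commutes with $g$ exactly when $\langle\lambda,\alpha\rangle\equiv0 \pmod p$. The root subgroup of $G^\vee$ attached to $\alpha^\vee$ moves $\xi_g$ along a straight line, with velocity $\langle\lambda,\alpha\rangle$ times a nonzero vector. So the two groups are cut out by the same congruence. This calculation, formula \eqref{eq:line} below, replaces the whole case analysis. The embedding it produces is the identity on $T^\vee$, and compatibility with the Satake isomorphism follows by comparing characters. The full statement is Theorem \ref{thm:main}.

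\subsection{Earlier proofs}

The proof in \cite{T} starts from Kac's classification of elements with semisimple centralizer. It treats the classical types with quadratic forms in characteristic $2$, and the exceptional types with the Liebeck--Seitz classification of maximal subgroups. One involution in $\mathrm{F}_4$ needs a separate argument, based on tables of nilpotent centralizers. Treumann and Venkatesh \cite[\S 2.13]{TV} sketch a shorter proof through a description of the quasi-closed sets of roots; it still distinguishes types, and leaves cases in $\mathrm{F}_4$ and $\mathrm{G}_2$ to be checked by hand. Feng \cite{F} gives a uniform construction of a homomorphism $H^\vee\to G^\vee$, using Smith theory for sheaves, the geometric Satake equivalence and Tannakian reconstruction. That construction is much longer than ours, but it also handles outer automorphisms and $L$-groups, about which we say nothing.

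Stabilizers of linear forms such as $\xi_g$ were studied by Kac and Weisfeiler, and Proposition \ref{prop:stab} is in substance \cite[Lemma 3.1]{KW}. Their standing hypotheses exclude $\SO(2n+1)$ in characteristic $2$, and their lemma also asserts that the roots of the stabilizer form a closed subsystem. Spice and Tsai \cite[\S\S 4--5]{ST} point out that this last assertion can fail, and they treat the excluded groups, where they find $\SO(3)^n\subset\SO(2n+1)$ as a coadjoint stabilizer. We prove the proposition from scratch. What is new here, to our knowledge, is the passage from $g$ to $\xi_g$ and the resulting proof of Theorem \ref{thm:treumann}. The treatment of the Satake isomorphism by torus localization, and the comparison of characters, follow \cite{T}; we include the proofs.

\subsection{The Smith operation on sheaves}

The other principal result of \cite{T}, Theorem 1.3 there, says that restriction of sheaves to the fixed points of $\bZ/p$ commutes with the usual sheaf operations once one passes to Tate coefficients. Section \ref{sec:sheaves} gives a short proof of this as well. It is independent of the rest of the paper: the proof of Theorem \ref{thm:treumann} is contained in Sections \ref{sec:functions} and \ref{sec:dual}.

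\subsection{Notation and conventions}

Throughout, $p$ is a prime, $K$ is a field of characteristic $p$, and $\kk$ is a commutative ring. We fix a connected complex reductive group $G$ and a maximal torus $T$, with lattices $X^*$ and $X_*$, roots $\Phi$ and Weyl group $W$. The dual group $G^\vee\supset T^\vee$ is the split reductive group over $K$ with root datum $(X_*,\Phi^\vee,X^*,\Phi)$, and $\Rep(G^\vee)$ is the Grothendieck ring of its finite-dimensional representations. Stabilizers carry their reduced structure.

We use the following textbook facts \cite{H,J}. For a subgroup $A\subset T$, the connected centralizer $Z_G(A)^\circ$ is reductive; its roots are the $\alpha\in\Phi$ that are trivial on $A$, with the same coroots as in $G$. An isomorphism between the root data of two split reductive groups is induced by an isomorphism of the groups. Restriction to $T^\vee$ is a ring isomorphism $\ch:\Rep(G^\vee)\to\bZ[X_*]^W$.

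\section{Functions on the affine Grassmannian}
\label{sec:functions}

A constructible function $f:Y\to\kk$ on a complex variety has an Euler integral $\int_Yf=\sum_{c\in\kk}c\,\chi_c(f^{-1}(c))$, where $\chi_c$ is the Euler characteristic with compact supports. A complex variety with a $T$-action has the same Euler characteristic as its fixed locus \cite{BB}. Applying this to the level sets of $f$ gives
\begin{equation}
\label{eq:loc}
\int_Yf=\int_{Y^T}f\qquad\text{whenever $f$ is $T$-invariant.}
\end{equation}

Put $\cO=\bC[[t]]$ and $\cK=\bC((t))$. The affine Grassmannian $\Gr_G=G(\cK)/G(\cO)$ is an increasing union of $G(\cO)$-stable projective varieties. For $\mu\in X_*$ we write $t^\mu$ both for $\mu(t)\in T(\cK)$ and for its image in $\Gr_G$. Let $N$ be the unipotent radical of a Borel subgroup containing $T$. We recall two standard decompositions; see \cite[\S\S 2--3]{MV}.
\begin{itemize}
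\item (Cartan) Every $G(\cO)$-orbit in $\Gr_G$ contains some $t^\mu$, and $\mu$ is unique up to $W$.
\item (Iwasawa) $G(\cK)$ is the union of the sets $t^\mu N(\cK)G(\cO)$.
\end{itemize}

\begin{definition}
The \emph{spherical Hecke algebra} $\SHA_{G,\kk}$ consists of the $G(\cK)$-invariant functions $\Gr_G\times\Gr_G\to\kk$ supported on finitely many orbits, with the product
$$(f_1\ast f_2)(x,y)=\int_{z\in\Gr_G}f_1(x,z)f_2(z,y).$$
\end{definition}

\subsection{Fixed points}

\begin{lemma}
\label{lem:fixed}
Let $A$ be a subgroup of $T$ and let $H=Z_G(A)^\circ$. The natural injection $\Gr_H\to\Gr_G$ has image $(\Gr_G)^A$.
\end{lemma}

\begin{proof}
The image is clearly fixed by $A$. For the converse, let $N_{<0}$ be the group of elements of $N(\bC[t^{-1}])$ that equal $1$ at $t=\infty$. We have $\cK=t^{-1}\bC[t^{-1}]\oplus\cO$, so induction along a central series of $N$ with quotients $\Ga$ gives $N(\cK)=N_{<0}\,N(\cO)$. By the Iwasawa decomposition, any point of $\Gr_G$ can thus be written $t^\mu nG(\cO)$ with $n\in N_{<0}$. If $a\in A$ fixes this point, then $n^{-1}ana^{-1}$ lies in $N_{<0}\cap G(\cO)=\{1\}$. So for an $A$-fixed point, $n$ commutes with $A$. Write $n$ in the coordinates given by the root subgroups of $N$. Conjugation by $a$ multiplies the $\alpha$-coordinate by $\alpha(a)$, so only roots of $H$ occur, and $t^\mu n\in H(\cK)$.
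\end{proof}

In particular, for $g\in T$ of order $p$ and $H=Z_G(g)^\circ$, restricting functions to the fixed points of $g$ defines the \emph{Smith map}
$$\Sm:\SHA_{G,\kk}\to\SHA_{H,\kk},\qquad f\mapsto f|_{\Gr_H\times\Gr_H}.$$
The support condition is preserved, by the Cartan decompositions for $G$ and $H$.

\subsection{The Satake isomorphism}

\begin{proposition}
\label{prop:satake}
The map $s_G(f)=\sum_{\mu\in X_*}f(t^0,t^\mu)\,e^\mu$ is a ring isomorphism from $\SHA_{G,\kk}$ onto $\kk[X_*]^W$.
\end{proposition}

\begin{proof}
It is bijective by the Cartan decomposition. The function $z\mapsto f_1(t^0,z)f_2(z,t^\mu)$ is $T$-invariant, and by Lemma \ref{lem:fixed} the $T$-fixed points of $\Gr_G$ are the $t^\nu$. So \eqref{eq:loc} gives
$$(f_1\ast f_2)(t^0,t^\mu)=\sum_\nu f_1(t^0,t^\nu)f_2(t^\nu,t^\mu)=\sum_\nu f_1(t^0,t^\nu)f_2(t^0,t^{\mu-\nu}),$$
which says that $s_G$ is multiplicative.
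\end{proof}

As in \cite{T}, the \emph{Satake isomorphism} is $s_G^{-1}\circ\ch:\Rep(G^\vee)\otimes\kk\to\SHA_{G,\kk}$.

\section{Dual centralizers in characteristic $p$}
\label{sec:dual}

\begin{theorem}
\label{thm:main}
Let $G$ be a connected complex reductive group, let $g\in T$ have order $p$, and let $H=Z_G(g)^\circ$. Form the dual groups over any field $K$ of characteristic $p$.
\begin{enumerate}
\item There is a closed embedding $H^\vee\hookrightarrow G^\vee$ that is the identity on $T^\vee$. Its image is the connected stabilizer of $\xi_g$.
\item The induced inclusion of the coroots of $H^\vee$ in those of $G^\vee$ is the inclusion of the roots of $H$ in those of $G$. The same holds with roots and coroots interchanged.
\item For every commutative ring $\kk$, the following square commutes, the vertical maps being the Satake isomorphisms.
$$\xymatrix{
\Rep(G^\vee)\otimes\kk\ar[r]^{\mathrm{res}}\ar[d]_{\cong}&\Rep(H^\vee)\otimes\kk\ar[d]^{\cong}\\
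\SHA_{G,\kk}\ar[r]_{\Sm}&\SHA_{H,\kk}
}$$
\end{enumerate}
\end{theorem}

Every element of finite order lies in a maximal torus, so this contains Theorem \ref{thm:intro}. If $G$ is semisimple and simply connected then $Z_G(g)$ is connected \cite[Theorem 8.1]{St}, so it also contains Theorem \ref{thm:treumann}, together with all three assertions of \cite[Theorem 3.3]{T}. For a compact group, the dual group and the Hecke algebra are by definition those of the complexification.

\subsection{Coadjoint stabilizers}

Let $M$ be a connected reductive group over an algebraically closed field of characteristic $p$, with Lie algebra $\fm$, maximal torus $S$ and roots $R$. Given a character $\lambda$ of $S$, let $\xi\in\fm^*$ be the linear form that equals $d\lambda$ on $\Lie(S)$ and vanishes on the root spaces. Put
$$R_\lambda=\{a\in R\mid\langle\lambda,a^\vee\rangle\equiv0 \pmod p\}.$$

\begin{proposition}
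\label{prop:stab}
The connected stabilizer $L$ of $\xi$ in $M$ is reductive, with maximal torus $S$ and roots $R_\lambda$. Each $a\in R_\lambda$ has the same coroot in $L$ as in $M$.
\end{proposition}

\begin{proof}
For $a\in R$ choose a root homomorphism $\varphi_a:\SL(2)\to M$. It restricts to $a^\vee$ on the diagonal torus, and to parametrizations $u_{\pm a}:\Ga\to U_{\pm a}$ of the root subgroups on the two unitriangular subgroups. The root vectors $e_{\pm a}=du_{\pm a}(1)$ satisfy $[e_a,e_{-a}]=da^\vee(1)$. Let $e_{-a}^*\in\fm^*$ be the form that is $1$ on $e_{-a}$ and $0$ on the other weight spaces. We claim that
\begin{equation}
\label{eq:line}
u_a(x)\cdot\xi=\xi-x\,\langle\lambda,a^\vee\rangle\,e_{-a}^*.
\end{equation}
Write the left side as a polynomial $\xi+x\xi_1+x^2\xi_2+\cdots$. The torus $S$ fixes $\xi$, and $su_a(x)s^{-1}=u_a(a(s)x)$ for $s\in S$. Hence $\xi_n$ has weight $na$. The nonzero weights of $\fm^*$ are roots, and $R$ is reduced, so $\xi_n=0$ for $n\geq2$. The remaining term $\xi_1=e_a\cdot\xi$ has weight $a$, so it is a multiple of $e_{-a}^*$. The multiple is
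$$(e_a\cdot\xi)(e_{-a})=-\xi([e_a,e_{-a}])=-\langle\lambda,a^\vee\rangle,$$
which proves \eqref{eq:line}.

The group $L$ contains $S$. If $a\in R_\lambda$, then $U_a\subset L$ by \eqref{eq:line}. If $a\notin R_\lambda$, then $e_a\cdot\xi\neq0$, so $e_a\notin\Lie(L)$. The set of nonzero weights of $S$ on $\Lie(L)$ is therefore $R_\lambda$. Since $R_\lambda=-R_\lambda$, for each $a\in R_\lambda$ the group $L$ contains $\langle U_a,U_{-a}\rangle=\varphi_a(\SL(2))$.

Let $V$ be the unipotent radical of $L$. The connected solvable group $SV$ lies in a Borel subgroup of $M$. A closed $S$-stable subgroup of the unipotent radical of that Borel subgroup is the product of the root subgroups it contains \cite[\S 28.1]{H}. So if $V\neq1$, then $V$ contains some $U_a$, necessarily with $a\in R_\lambda$. Being normal in $L$, it also contains $U_{-a}$, which is conjugate to $U_a$ in $\varphi_a(\SL(2))$. Then $V$ contains $\varphi_a(\SL(2))$, which is not unipotent. This contradiction shows that $L$ is reductive. Finally, for $a\in R_\lambda$ the map $\varphi_a$ is a root homomorphism of $L$, so the coroot of $a$ in $L$ is $a^\vee$.
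\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $g=\lambda(\zeta)$ with $\lambda\in X_*$. Since $\alpha(g)=\zeta^{\langle\lambda,\alpha\rangle}$, the root datum of $H$ is $(X^*,\Psi,X_*,\Psi^\vee)$, where
$$\Psi=\{\alpha\in\Phi\mid\langle\lambda,\alpha\rangle\equiv0 \pmod p\}.$$
Apply Proposition \ref{prop:stab} over $\overline{\bF}_p$ to $M=G^\vee$, $S=T^\vee$ and the character $\lambda$, so that $\xi=\xi_g$. The root $a=\alpha^\vee$ of $G^\vee$ has coroot $\alpha$, and hence $R_\lambda=\Psi^\vee$. Thus the connected stabilizer $L$ of $\xi_g$ is reductive with root datum $(X_*,\Psi^\vee,X^*,\Psi)$. This is the root datum of $H^\vee$.

The form $\xi_g$ is defined over the perfect field $\bF_p$, so $L$ is too, and $L$ is split because it contains $T^\vee$. There is therefore an isomorphism $H^\vee\cong L$ over $\bF_p$ that is the identity on $T^\vee$. Extending scalars to $K$ proves (1) and (2).

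For (3), the points $t^\mu$ all lie in $\Gr_H$, so $s_H\circ\Sm=s_G$ as maps to $\kk[X_*]$. The embedding is the identity on $T^\vee$, so $\ch\circ\mathrm{res}=\ch$. Both paths around the square thus become $\ch$ after composing with the injective map $s_H$. \qed

\begin{remark}
Taking $\kk=\bZ$ in (3) shows that restriction to the fixed points of $g$ is already a ring homomorphism on integer-valued spherical functions. So the integral lift of the Smith map, whose geometric meaning is left open in \cite[\S 1.1]{T}, is restriction itself.
\end{remark}

\begin{remark}
The theorem remains true if $g^p$ is only assumed central, with the following definition of $\xi_g$. Choose $\lambda:\bZ\Phi\to\bZ$ with $\alpha(g)=\zeta^{\lambda(\alpha)}$ for all roots $\alpha$. In place of $\fm$ use the Lie algebra of the simply connected cover of the derived group of $G^\vee$. The group $G^\vee$ acts on it, with the roots as nonzero weights and with zero weight space $\bZ\Phi\otimes K$. So $\lambda$ defines a $T^\vee$-invariant linear form $\xi_g$ on it, and the proofs above apply unchanged.
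\end{remark}

We illustrate the construction in two of the cases that need special arguments in \cite{T}.

\begin{example}
Let $G=\Sp(2n)$, and let $g$ be an involution whose $(-1)$-eigenspace has dimension $2m$, with $0<m<n$. Then $G^\vee=\SO(2n+1)$ and $\lambda=\epsilon_1+\cdots+\epsilon_m$. Every short root $\pm\epsilon_i$ lies in $R_\lambda$, because its coroot is divisible by $2$. A long root $\pm\epsilon_i\pm\epsilon_j$ lies in $R_\lambda$ exactly when $i,j\leq m$ or $i,j>m$. The connected stabilizer is $\SO(2m+1)\times\SO(2n-2m+1)$.
\end{example}

\begin{example}
Let $G=\mathrm{F}_4$ and $g=\theta^\vee(-1)$, where $\theta$ is the highest root. Then $\lambda=\theta^\vee$ is a short root of $G^\vee$, and $R_\lambda$ consists of $\pm\lambda$ and the roots orthogonal to $\lambda$. We obtain the subgroup of type $\mathrm{A}_1\times\mathrm{B}_3$ in characteristic $2$.
\end{example}

\section{Smith theory via induced sheaves}
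\label{sec:sheaves}

Let $\varpi=\bZ/p$. In \cite[\S 4]{T}, separate arguments show that links of the fixed locus have perfect cohomology, that direct images preserve perfect stalks, and that direct images commute with the Smith operation. We deduce all of this from Lemma \ref{lem:induced}. Discarding induced objects is the usual mechanism of Tate cohomology, and the use of an equivariant triangulation goes back to Smith. A formulation of localization as an equivalence of categories appears, in an algebraic setting, in work of Khan and Ravi \cite{KR}; see also \cite{LL,RW} for other versions of Treumann's formalism.

Spaces are locally compact. So that all direct images are constructible, we take spaces, maps and stratifications to be globally subanalytic; this includes complex algebraic varieties. Remark \ref{rem:locfinite} treats locally finite stratifications. For a $\varpi$-space $X$, let $D^b_\varpi(X;K)$ be the bounded constructible equivariant derived category \cite{BL,KS}. All functors are derived.

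\subsection{Negligible complexes}

\begin{definition}
An object of $D^b_\varpi(X;K)$ is \emph{negligible} if its stalk at every fixed point is a perfect complex of $K[\varpi]$-modules. Let $Q(X)$ be the Verdier quotient of $D^b_\varpi(X;K)$ by the thick subcategory of negligible objects.
\end{definition}

The category $Q(X^\varpi)$ is Treumann's category $\Perf(X^\varpi;\tate)$ of sheaves with Tate coefficients. His Smith operation $\Sm:D^b_\varpi(X;K)\to Q(X^\varpi)$ is induced by $i^*$, where $i:X^\varpi\to X$ is the inclusion.

Give $\varpi\times X$ the diagonal action, and let $\pi:\varpi\times X\to X$ be the projection. Call an object \emph{induced} if it has the form $\pi_*E=\pi_!E$.

\begin{lemma}
\label{lem:induced}
The negligible objects form the triangulated subcategory generated by the induced objects.
\end{lemma}

\begin{proof}
The stalk of $\pi_*E$ at a fixed point $x$ is $K[\varpi]\otimes_KE_{(1,x)}$, which is perfect.

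Conversely, let $F$ be negligible. Choose a finite triangulation of $X/\varpi$ compatible with $X^\varpi$ and with a stratification of $X^\varpi$ adapted to $F$ \cite[Chapters 8 and 10]{vdD}. For an open simplex $\sigma$, let $X_\sigma\subset X$ be its preimage, and let $F_\sigma$ be the extension by zero of $F|_{X_\sigma}$. Then $F$ is a finite iterated extension of the $F_\sigma$.

If $X_\sigma$ has no fixed points, it is a trivial $\varpi$-cover of $\sigma$. Its inclusion in $X$ then factors equivariantly through $\pi$, so $F_\sigma$ is induced. Otherwise $X_\sigma\cong\sigma$ is contractible and fixed pointwise, so $F|_{X_\sigma}$ is the constant complex on one of its stalks. That stalk is represented by a bounded complex of finitely generated free $K[\varpi]$-modules, because it is perfect and $K[\varpi]$ is local. Hence $F_\sigma$ is a finite iterated extension of shifts of $K[\varpi]_{X_\sigma}=\pi_*K_{\varpi\times X_\sigma}$.
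\end{proof}

\subsection{The six operations}

\begin{theorem}
\label{thm:sheaves}
Let $u:X\to Y$ be an equivariant map.
\begin{enumerate}
\item The operations $u^*$, $u^!$, $u_*$, $u_!$, $\bD$, $\otimes$ and $\mathcal{H}om$ descend to the categories $Q$.
\item The functor $i_*:Q(X^\varpi)\to Q(X)$ is an equivalence, with inverse $i^*\cong i^!$.
\item The functor $\Sm$ commutes, up to natural isomorphism, with the operations in (1), with nearby cycles, and with microlocal stalks.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\pi$ is proper, induced objects are preserved by $u_*$, $u_!$ and $\bD$. They are preserved by $u^*$ and $u^!$ by base change, and by tensoring with any object by the projection formula. By Lemma \ref{lem:induced} the same is true of negligible objects. For the last operation, here and in (3), use $\mathcal{H}om(F,F')=\bD(F\otimes\bD F')$.

(2) Let $j$ be the inclusion of $X-X^\varpi$. This space has no fixed points, so $j^*F$ is negligible for every $F$. By (1), so are $j_!j^*F$ and $j_*j^*F$. The two localization triangles now show that the maps $i_*i^!F\to F\to i_*i^*F$ are isomorphisms in $Q(X)$. Since also $i^*i_*\cong\mathrm{id}$, the assertion follows.

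(3) Let $v:X^\varpi\to Y^\varpi$ be the restriction of $u$. Each operation evidently commutes with one of $i^*$, $i^!$ and $i_*$:
\begin{gather*}
i^*u^*\cong v^*i^*,\qquad i^*(F\otimes F')\cong i^*F\otimes i^*F',\qquad i^!u^!\cong v^!i^!,\\
u_*i_*\cong i_*v_*,\qquad u_!i_*\cong i_*v_!,\qquad \bD i_*\cong i_*\bD.
\end{gather*}
By (2), on the categories $Q$ each of them commutes with $i^*$.

For an invariant function $f:X\to\bC$, the nearby cycles functor is $k^*l_*l^*$, where $k$ and $l$ are the inclusions of $f^{-1}(0)$ and $f^{-1}(\bR_{>0})$. The microlocal stalk of $F$ at a fixed point $x$, with respect to an invariant function $\phi:X\to\bR$, is the stalk at $x$ of $m^!F$, where $m$ is the inclusion of $\{\phi\geq\phi(x)\}$. Both are composites of operations already treated. Taking fixed points in these subsets gives the corresponding subsets for $f|_{X^\varpi}$ and $\phi|_{X^\varpi}$, so both commute with $\Sm$.
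\end{proof}

\begin{remark}
\label{rem:locfinite}
With the locally finite stratifications of \cite{KS}, direct images need not be constructible, but the proof gives the isomorphisms in (3) whenever both sides are. Two changes are needed in Lemma \ref{lem:induced}. First, treat all the free simplices of a given dimension at once, and likewise the fixed ones. The number of extensions stays finite, because a minimal bounded complex of free $K[\varpi]$-modules has nonzero cohomology in its top and bottom degrees. Second, allow $E$ to be any bounded complex. This is harmless, since a complex with finitely generated cohomology and finite projective dimension is perfect.
\end{remark}

\subsection{Equivariant sheaves}

Let a Lie group $\Gamma$ act on $X$, let $\varpi\subset\Gamma$ be generated by an element $g$ of order $p$, and put $Z=Z_\Gamma(g)$. Multiplication $Z\times\varpi\to\Gamma$ is a homomorphism. Restricting along it, and then to the fixed points, gives
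$$D^b_\Gamma(X;K)\longrightarrow D^b_{Z\times\varpi}(X;K)\stackrel{i^*}{\longrightarrow}D^b_{Z\times\varpi}(X^g;K).$$
Call a $(Z\times\varpi)$-equivariant object negligible if it is so after forgetting $Z$. Dividing the last category by its negligible objects, we obtain the equivariant Smith operation, from $\Gamma$-equivariant sheaves on $X$ to $Z$-equivariant sheaves with Tate coefficients on $X^g$. The sheaf operations commute with restriction of the acting group \cite{BL}, so they still preserve negligible objects. The proofs of (2) and (3) in Theorem \ref{thm:sheaves} then apply without change. This completes the proof of \cite[Theorem 1.3]{T}.

\end{document}
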